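# Isometries of Wasserstein spaces over compact metric spaces: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\le p<\infty$. We prove that every isometry between $p$-Wasserstein spaces over compact metric spaces is the push-forward of an isometry of the base spaces, with one exception: the known flip of an interval whose metric is a multiple of $|s-t|^{1/p}$. Hence every compact metric space is determined by its $p$-Wasserstein space, and up to scaling exactly one compact metric space has a non-rigid $p$-Wasserstein space. Rigidity and recovery were previously known for generic compact spaces and for special classes of spaces.

## 1. Introduction

For a complete separable metric space $(X,d)$, let $\mathcal W_p(X)$ be the space of Borel probability measures with finite $p$-th moment, with the metric
$$W_p(\mu,\nu)=\Big(\min_\pi\int d^p\,d\pi\Big)^{1/p},$$
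where $\pi$ ranges over the couplings of $\mu$ and $\nu$. Spaces are nonempty and isometries are bijective.

The space $\mathcal W_p(X)$ is *rigid* if each of its isometries is the push-forward $\varphi_\#$ of an isometry $\varphi$ of $X$. Following [1], $X$ has the *recovery property* if $\mathcal W_p(X)\simeq\mathcal W_p(Y)$ implies $X\simeq Y$. It has the *Dirac preservation property* if every isometry $\mathcal W_p(X)\to\mathcal W_p(Y)$ maps the Dirac masses onto the Dirac masses. In both definitions $Y$ is any complete separable metric space.

### Previous results

Kloeckner [8] showed that $\mathcal W_2(\mathbb R^n)$ is not rigid. Gehér, Titkos and Virosztek [5, 6] found the following compact example.

For $D>0$, let $I_{p,D}$ be $[0,1]$ with the metric $(D|s-t|)^{1/p}$. To a probability measure $\mu$ on $[0,1]$ associate the region
$$U_\mu=\{(s,t)\in[0,1]^2:\ t<\mu((s,1])\}.$$
On $I_{p,D}$, the cost $W_p^p(\mu,\nu)$ is $D$ times the area of $U_\mu\triangle U_\nu$. Reflection in the diagonal permutes these regions, up to null sets. It therefore defines an isometric involution $J$ of $\mathcal W_p(I_{p,D})$, with
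$$J\delta_t=(1-t)\delta_0+t\delta_1 .$$
This is the flip of [5], composed with the reflection of the interval.

For general compact spaces, the best positive result is due to Balogh, Ströher, Titkos and Virosztek [1], answering a question from [3]. For each fixed $p$, they prove that rigidity, Dirac preservation and recovery hold on a residual subset of the Gromov–Hausdorff space. They leave the general recovery question open. Results for special classes include the following.

- Lenze [9] settled rigidity and recovery among complete connected Riemannian manifolds for $p=2$.
- Santos-Rodríguez [10] proved rigidity for closed positively curved manifolds when $p=2$, and for compact rank one symmetric spaces when $p>1$.
- Bertrand and Kloeckner [4] proved recovery for $p=2$ among locally compact, geodesically complete spaces.
- Ströher [11] proved rigidity for compact $X\subset\mathbb R$ and $p>1$, provided that $p$ is not an even integer or $X$ has empty interior.
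- Rigidity holds for graph metrics [7], and for $p=1$ when all nontrivial triangle inequalities are strict [6].

### New results

We show that the flip is the only source of non-rigidity over compact spaces.

**Theorem A.** *Let $1\le p<\infty$, let $X$ be a compact metric space, and let $Y$ be a complete separable metric space. For every isometry $\Phi:\mathcal W_p(X)\to\mathcal W_p(Y)$, exactly one of the following holds.*

1. *$\Phi=\varphi_\#$ for an isometry $\varphi:X\to Y$.*
2. *There are $D>0$ and isometries $\xi:I_{p,D}\to X$ and $\eta:I_{p,D}\to Y$ such that $\Phi=\eta_\#\circ J\circ\xi_\#^{-1}$.*

**Corollary B.** *Let $1\le p<\infty$.*

1. *Every compact metric space has the recovery property.*
2. *For compact $X$, the following are equivalent: $\mathcal W_p(X)$ is rigid; $X$ has the Dirac preservation property; $X$ is not isometric to any $I_{p,D}$.*
3. *There is an open dense subset of the Gromov–Hausdorff space on which rigidity and Dirac preservation hold for all exponents in $[1,\infty)$ simultaneously.*

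Thus the meagre exceptional sets in the two main theorems of [1] consist of the rescalings of a single space, and for recovery there are no exceptions. Part 2 gives rigidity for every compact space not homeomorphic to $[0,1]$, for every $p$. For $p>1$ it also covers all compact geodesic spaces and all compact subsets of $\mathbb R$, including the even exponents left open in [11].

**Remark on a conflicting claim.** Theorem A is incompatible with Theorem 1.1 of the preprint [2]. That statement asserts the existence of mass-splitting isometries over $[0,1]\times Z$, for perfect $Z$, with the metric $(|t-t'|+d(z,z')^p)^{1/p}$. The map proposed there applies the flip of [5] to the conditional measure on each fibre $[0,1]\times\{z\}$. However, this map is not continuous. For $z'\ne z$ it sends
$$\tfrac12\delta_{(0,z)}+\tfrac12\delta_{(1,z)}\mapsto\delta_{(1/2,z)},\qquad \tfrac12\delta_{(0,z)}+\tfrac12\delta_{(1,z')}\mapsto\tfrac12\delta_{(1,z)}+\tfrac12\delta_{(0,z')}.$$
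As $z'\to z$, the distance between the two inputs tends to $0$, while $W_p^p$ between the outputs is at least $1/2$.

### Method

An isometry $\Phi$ puts two convex structures on one compact space, and $W_p^p$ is jointly convex for both. We study the points that are Dirac masses for both structures.

Section 2 gives a maximum principle for these points. Sections 3 and 4 show that, for certain pairs of them, the two segments joining the pair either coincide or are related as in the flip. If the second case never occurs, $\Phi$ is a push-forward (Section 5). If it occurs once, $X$ is an interval (Section 6).

The maximum principle adapts the classical argument of Krein–Milman and Bauer. Lemma 2 uses the usual $c$-transform of optimal transport. The idea of reading off information about a measure from its distances to one- and two-point measures appears in [6].

We use the following standard facts [12, Chapters 4 and 6]. Over a compact base, $\mathcal W_p$ is compact, its topology is that of weak convergence, optimal couplings exist, and finitely supported measures are dense.

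## 2. Two convex structures

Fix $\Phi$ as in Theorem A. The complete space $Y$ embeds isometrically in the compact space $\mathcal W_p(Y)$, so it is compact.

Put $K=\mathcal W_p(X)$. Each $\mu\in K$ represents two measures: $\mu^X=\mu$ on $X$, and $\mu^Y=\Phi(\mu)$ on $Y$. Identify $x\in X$ with $\delta_x$, and $y\in Y$ with $\Phi^{-1}(\delta_y)$. Then $X$ and $Y$ are closed metric subspaces of $K$. Set
$$E=X\cap Y,\qquad c(\mu,\nu)=W_p^p(\mu,\nu),\qquad c_\mu=c(\mu,\cdot).$$

For $S\in\{X,Y\}$ and $t\in[0,1]$, let $[\mu,\nu]^S_t$ be the element of $K$ whose measure on $S$ is $(1-t)\mu^S+t\nu^S$. This operation is continuous in $(\mu,\nu,t)$. It defines $S$-convex sets and $S$-convex and $S$-affine functions. All such functions below are understood to be continuous. A set $M\subset K$ is *$S$-extremal* if $[\mu,\nu]_t^S\in M$ with $0<t<1$ implies $\mu,\nu\in M$.

We say *doubly* convex, affine or extremal when the property holds for both $S=X$ and $S=Y$.

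Mixing couplings gives
$$c\big([\mu,\nu]^S_t,[\mu',\nu']^S_t\big)\le(1-t)\,c(\mu,\mu')+t\,c(\nu,\nu').\tag{1}$$
In particular, **$c_\mu$ is doubly convex for every $\mu\in K$**. If $a\in S$, then $c_a$ is $S$-affine. Hence **$c_a$ is doubly affine for every $a\in E$**.

By density of the finitely supported measures, every $S$-affine function satisfies $h(\mu)=\int_S h\,d\mu^S$. It therefore has the same maximum on $S$ as on $K$.

For $a,b\in S$, a transport from $\mu^S$ to $(1-t)\delta_a+t\delta_b$ is specified by the part $\tau$ of $\mu^S$ sent to $b$. Thus
$$c\big([a,b]^S_t,\mu\big)-c_a(\mu)=\min_{\substack{0\le\tau\le\mu^S\\ \tau(S)=t}}\int(c_b-c_a)\,d\tau=\int_0^t q(s)\,ds,\tag{2}$$
where $q$ is the nondecreasing quantile function of $c_b-c_a$ under $\mu^S$.

If $M$ is closed and $S$-extremal, then
$$\mu\in M,\quad \operatorname{supp}\nu^S\subset\operatorname{supp}\mu^S\quad\Longrightarrow\quad\nu\in M.\tag{3}$$
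Indeed, extremality gives this when $\nu^S$ has bounded density with respect to $\mu^S$. Such measures are dense among the probability measures on $\operatorname{supp}\mu^S$.

A *face* is a nonempty, closed, doubly convex and doubly extremal subset of $K$. Nonempty intersections of faces are faces. If a function on a face is doubly affine, then its set of minimizers and its set of maximizers are faces.

By (3), closedness and convexity, a face $F$ satisfies
$$F=\{\mu:\mu^X(X\cap F)=1\}=\{\mu:\mu^Y(Y\cap F)=1\}.$$
So $\Phi$ restricts to an isometry $\mathcal W_p(X\cap F)\to\mathcal W_p(Y\cap F)$. Everything we prove can be applied to this restriction, with $K$ and $E$ replaced by $F$ and $E\cap F$.

**Lemma 1 (maximum principle).** *Let $M\subset K$ be nonempty, closed and doubly extremal.*

*(a) Every doubly convex function attains its maximum over $M$ at a point of $M\cap E$.*

*(b) If $M$ contains at most one point of $E$, then $M$ consists of a single point of $E$.*

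*Proof.* The maximizers over $M$ of a doubly convex function form a nonempty, closed, doubly extremal set. By compactness and Zorn's lemma, this set contains a minimal set $M_0$ with these three properties.

Let $\sigma\in M_0$. The maximizers of $c_\sigma$ over $M_0$ again have the three properties. By minimality, $c_\sigma$ is constant on $M_0$. Since $c_\sigma(\sigma)=0$, we get $M_0=\{\sigma\}$. By (3), both $\sigma^X$ and $\sigma^Y$ are Dirac masses, so $\sigma\in E$. This proves (a).

In (b), part (a) gives $M\cap E=\{a\}$ for some $a$. Applying (a) to $c_a$ gives $M=\{a\}$. ∎

**Lemma 2.** *For $a\in E$, the function*
$$N_a(\mu)=\max_{\nu\in K}\big(c_a(\nu)-c(\mu,\nu)\big)$$
*is doubly affine. Moreover, $N_a\ge c_a$ and $N_a(a)=0$.*

*Proof.* Continuity and the last two assertions are immediate. Fix $S\in\{X,Y\}$, and for $x\in S$ put $n(x)=\max_{x'\in S}(c(a,x')-c(x,x'))$. If $\pi$ is an optimal coupling of $\mu^S$ and $\nu^S$, then
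$$c_a(\nu)-c(\mu,\nu)=\int\big(c(a,x')-c(x,x')\big)\,d\pi(x,x')\le\int n\,d\mu^S.$$
So $N_a(\mu)\le\int n\,d\mu^S$. If $\mu^S$ is finitely supported, moving each atom $x$ to a corresponding maximizer $x'$ gives the reverse inequality. By continuity, $N_a(\mu)=\int n\,d\mu^S$ for all $\mu$. Thus $N_a$ is $S$-affine. ∎

## 3. Straight pairs, flipped pairs and tips

Let $a,b$ be distinct points of $E$. We call the pair $(a,b)$

- *straight* if $[a,b]^X_t=[a,b]^Y_t$ for all $t$;
- *flipped* if $[a,b]^Y_t\in X$ and $[a,b]^X_t\in Y$ for all $t$;
- *tight* if $c(a,x)\le c(a,b)+c(b,x)$ for all $x\in X$, or equivalently if $N_a(b)=c(a,b)$.

The first two notions are symmetric in $a$ and $b$. They exclude each other, because $[a,b]^X_{1/2}\notin X$.

A point $z\in E$ is a *tip* if there is $w\in E$ with
$$c(w,x)<c(w,z)+c(z,x)\qquad\text{for all }x\in X\setminus\{z\}.\tag{4}$$
If $w,z\in E$ are distinct and $z$ maximizes $c_w$, then $z$ is a tip and $(w,z)$ is tight.

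**Lemma 3.** *Let $(a,z)$ be straight. For every $\mu\in K$, the function $c_z-c_a$ has the same distribution under $\mu^X$ and $\mu^Y$. If in addition $(a,b)$ is flipped, then*
$$c(z,b)=c(z,a)+c(a,b).$$

*Proof.* By (2), the two quantile functions have the same integral over $[0,t]$ for every $t$. This proves the first assertion.

If $(a,b)$ is flipped, take $\mu=[a,b]^X_{1/2}$. Then $\mu^Y$ is a Dirac mass, so $c_z-c_a$ is constant $\mu^X$-almost everywhere. Its values at $a$ and $b$ therefore agree. ∎

The next lemma is our tool for showing that the two structures agree on a segment. We realize short $X$-segments as the solution sets of doubly convex minimization problems.

**Lemma 4.** *Let $z$ be a tip. Let $x_0,x_1\in X\setminus\{z\}$ be points at which some doubly affine function takes different values. Suppose there is a doubly affine function $h$ such that the functions*
$$k_i(x)=c(x_i,x)-h(x)+h(x_i),\qquad i=0,1,$$
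*satisfy $k_i>0$ on $X\setminus\{x_i\}$ and $k_0(z)=k_1(z)$. Then $[x_0,x_1]^X_\lambda=[x_0,x_1]^Y_\lambda$ for all $\lambda\in[0,1]$.*

*Proof.* Fix $0<s<1/2$ and put
$$K_s=\{\sigma\in K:\sigma^X(\{z\})\ge s\}.$$
Choose $w$ as in (4), so that $z$ is the unique minimizer of $c_z-c_w$ on $X$. By (2), $K_s$ is exactly the set of minimizers of the doubly convex function $c([w,z]^X_s,\cdot)-c_w$. Hence $K_s$ is doubly convex.

Define an arc $\gamma_s:[0,1-s]\to K_s$ by
$$\gamma_s(\beta)^X=s\delta_z+(1-s-\beta)\delta_{x_0}+\beta\delta_{x_1}.$$
For $t\in[s,1-s]$, put $\mu_t=[x_0,x_1]^X_t$ and consider the doubly convex function
$$G_t(\sigma)=c(\mu_t,\sigma)-h(\sigma)+h(\mu_t).$$
Computing on $X$, we have
$$G_t(\sigma)=\min\Big(\int k_0\,d\sigma_0+\int k_1\,d\sigma_1\Big),$$
where the minimum is over decompositions $\sigma^X=\sigma_0+\sigma_1$ into nonnegative measures of masses $1-t$ and $t$.

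Let $\kappa=k_0(z)=k_1(z)>0$. For $\sigma\in K_s$ we get $G_t(\sigma)\ge s\kappa$. Equality holds exactly when $\sigma^X(\{z\})=s$ and some such decomposition has each $\sigma_i$ concentrated on $\{x_i,z\}$. In that decomposition $\sigma_1(\{z\})$ can be any number in $[0,s]$. So the set of minimizers of $G_t$ on $K_s$ is the subarc
$$\gamma_s([t-s,t]).$$
This subarc is therefore $Y$-convex.

A $Y$-convex arc is a $Y$-segment: the segment joining its endpoints is a connected subset of the arc containing both endpoints, so it is the whole arc. Choose values $s=t_0<\dots<t_m=1-s$ with consecutive differences less than $s$. The corresponding subarcs cover $\gamma_s$, and consecutive ones share more than one point. They therefore lie on one line in the space of signed measures on $Y$. It follows that the image of $\gamma_s$ is the $Y$-segment joining its endpoints.

Given $\lambda\in[0,1]$, there is thus $\lambda_s\in[0,1]$ with
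$$\gamma_s((1-s)\lambda)=[\gamma_s(0),\gamma_s(1-s)]^Y_{\lambda_s}.$$
Let $s\to0$ along a sequence for which $\lambda_s$ converges, say to $\lambda'$. We obtain $[x_0,x_1]^X_\lambda=[x_0,x_1]^Y_{\lambda'}$. Applying a doubly affine function that separates $x_0$ and $x_1$ gives $\lambda'=\lambda$. ∎

## 4. Every tight pair is straight or flipped

**Lemma 5.** *Suppose $E=\{a,b\}$ with $a\ne b$. Then either $(a,b)$ is straight, or it is flipped and*
$$X=\{[a,b]^Y_t:0\le t\le1\},\qquad Y=\{[a,b]^X_t:0\le t\le1\}.$$

*Proof.* Put $v=c_b-c_a$, so that $v(a)\ne v(b)$. For $S\in\{X,Y\}$ let
$$\Lambda_S=\{\mu\in K: v\text{ is constant on }\operatorname{supp}\mu^S\}.$$
This set contains $S$. In the notation of (2),
$$c\big([a,b]^S_{1/2},\mu\big)-\tfrac12\big(c_a(\mu)+c_b(\mu)\big)=\int_0^{1/2}q-\frac12\int_0^1q.$$
The left side is doubly convex in $\mu$. The right side is nonpositive and vanishes exactly on $\Lambda_S$. So $\Lambda_S$ is the set of maximizers of a doubly convex function, and is closed and doubly extremal.

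For $r\in\mathbb R$, the closed set $M_r=\Lambda_X\cap\Lambda_Y\cap\{v=r\}$ is also doubly extremal. Indeed, suppose $[\mu_0,\mu_1]^S_t\in M_r$ with $0<t<1$. Then $\mu_0,\mu_1\in\Lambda_X\cap\Lambda_Y$. Moreover, $v=r$ on the support of the mixture on $S$, and hence on the supports of $\mu_0^S$ and $\mu_1^S$. So $v(\mu_0)=v(\mu_1)=r$.

Each $M_r$ contains at most one of $a,b$. Lemma 1(b) therefore gives
$$\Lambda_X\cap\Lambda_Y=E.$$

Let $x\in X$. By (3), applied to $\Lambda_X$ with $S=Y$, every point of $\operatorname{supp}x^Y$ belongs to $\Lambda_X$. Such a point also belongs to $Y\subset\Lambda_Y$, and so to $E$. Hence $X$ is contained in the $Y$-segment from $a$ to $b$.

The function $v$ is injective on this segment, and so on $X$. This gives $\Lambda_X=X$. If $X\ne E$, then $X$ contains an interior point of the segment, and (3) shows that it is the whole segment. The same reasoning applies with $X$ and $Y$ exchanged.

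Thus the second alternative holds if $X\ne E$ and $Y\ne E$. If $X=E$ or $Y=E$, then $K$ is a single segment and $c_a$ is injective on $K$. Since $c_a$ takes the value $t\,c(a,b)$ at both $[a,b]^X_t$ and $[a,b]^Y_t$, the pair is straight. ∎

**Proposition 6.** *Every tight pair is straight or flipped.*

*Proof.* Let $(a,b)$ be tight. Restrict $\Phi$ to the intersection of all faces containing $a$ and $b$. The pair remains tight, and the two segments joining it are unchanged. So we may assume that no proper face of $K$ contains both points. In particular:

$(*)$ *A doubly affine function that is minimized at both $a$ and $b$, or maximized at both, is constant.*

Put $u=c_a$ and $D=c(a,b)$. By Lemma 2 and tightness, $N_a-u$ is doubly affine, nonnegative, and zero at $a$ and $b$. By $(*)$, $N_a=u$. The definition of $N_a$ and the symmetry of $c$ now give
$$|u(\mu)-u(\nu)|\le c(\mu,\nu)\qquad(\mu,\nu\in K).\tag{5}$$
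In particular $u+c_b\ge D$, with equality at $a$ and $b$. By $(*)$ again,
$$c_b=D-u.\tag{6}$$

By Lemma 5, it suffices to show that $E=\{a,b\}$. Suppose that $w\in E\setminus\{a,b\}$. By (6), $0<u(w)<D$. So $\theta=(2u(w)-D)/D$ satisfies $|\theta|<1$. The doubly affine function $g=c_w+\theta u$ has
$$g(a)=g(b)=u(w)>\theta u(w)=g(w).$$
It is not constant, so by $(*)$ its maximum is larger than $g(a)=g(b)$. By Lemma 1, the maximum is attained at some $z\in E\setminus\{a,b\}$. For $x\in X\setminus\{z\}$, the inequality $g(x)\le g(z)$ and (5) give
$$c(w,x)-c(w,z)\le|\theta|\,|u(z)-u(x)|<c(z,x).$$
Thus $z$ is a tip.

Apply Lemma 4 with $x_0=a$, $x_1=b$ and $h=\theta'u$, where $\theta'=(2u(z)-D)/D\in(-1,1)$. The function $u$ separates $a$ and $b$. The positivity of the $k_i$ follows from (5). By (6),
$$k_0(z)=(1-\theta')u(z)=k_1(z).$$
Hence $(a,b)$ is straight.

The common segment from $a$ to $b$ is then the set of measures supported on $\{a,b\}$ in either structure, so it is a face. It does not contain $w$. This contradicts the assumption that no proper face contains $a$ and $b$. ∎

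## 5. The case with no flipped pair

**Proposition 7.** *If there is no flipped pair, then $\Phi$ is the push-forward of an isometry $X\to Y$.*

*Proof.* By Proposition 6, every tight pair is straight.

**Step 1. Every pair of distinct points of $E$ is straight.**

Fix $a\in E$, $t\in(0,1)$ and $n\in\mathbb N$. For $b\in E$ put
$$m(b)=[a,b]^Y_t,\qquad G(b)=\int_X\min(1,nc_a)\,d\,m(b)^X.$$
The function $G$ is continuous on the compact set $E$. Among its maximizers, choose $b_0$ with $c_a(b_0)$ as large as possible.

By Lemma 1, the function $c_a-c_{b_0}$ attains its maximum over $K$ at some $b_1\in E$. Thus
$$c_a(b_1)-c(b_0,b_1)=N_a(b_0)\ge c_a(b_0).\tag{7}$$
Let $\pi$ be an optimal coupling of $m(b_0)^X$ and $m(b_1)^X$. The function
$$R(x,x')=N_a(x)+c(x,x')-c_a(x')$$
is nonnegative by the definition of $N_a$. Both $N_a$ and $c_a$ are doubly affine and vanish at $a$. Using (1) with $S=Y$, and then (7), we get
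$$\begin{aligned}\int R\,d\pi&=N_a(m(b_0))+c(m(b_0),m(b_1))-c_a(m(b_1))\\&\le t\big(N_a(b_0)+c(b_0,b_1)-c_a(b_1)\big)=0.\end{aligned}$$
So $R=0$ $\pi$-almost everywhere. In particular,
$$c_a(x')\ge N_a(x)\ge c_a(x)\qquad\text{for }\pi\text{-almost every }(x,x').$$
It follows that $G(b_1)\ge G(b_0)$. The choice of $b_0$ gives $c_a(b_1)\le c_a(b_0)$, and (7) then forces $N_a(b_0)=c_a(b_0)$.

Hence either $b_0=a$, or $(a,b_0)$ is tight and therefore straight. In both cases $m(b_0)^X=(1-t)\delta_a+t\delta_{b_0}$, so $G(b_0)\le t$. Consequently $G(b)\le t$ for every $b\in E$.

Letting $n\to\infty$, we find that the measure $([a,b]^Y_t)^X$ gives mass at least $1-t$ to $a$. This holds for all $a,b\in E$ and $t\in(0,1)$. Since $[a,b]^Y_t=[b,a]^Y_{1-t}$, the same measure gives mass at least $t$ to $b$. For $a\ne b$ it must equal $(1-t)\delta_a+t\delta_b$, as claimed.

**Step 2. $X=Y=E$ as subsets of $K$.**

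Fix $x\in X$. Let $M$ be the set of $\mu\in K$ such that, for all $a,b\in E$,
$$c_b-c_a\equiv c_b(x)-c_a(x)\quad\text{on }\operatorname{supp}\mu^X.$$
This set is closed and $X$-extremal, and it contains $x$. By Step 1 and Lemma 3, replacing $\mu^X$ by $\mu^Y$ in the definition gives the same set. So $M$ is also $Y$-extremal.

If $a,b\in M\cap E$, then $c_b-c_a$ has the same value at $a$ and $b$, which forces $a=b$. Lemma 1(b) now gives $x\in E$. Hence $X=E$, and by symmetry $Y=E$.

This identification is an isometry $\varphi:X\to Y$ with $\Phi(\delta_x)=\delta_{\varphi(x)}$. To prove $\Phi=\varphi_\#$, it remains to show that $\mu^X=\mu^Y$ as measures on $E$.

**Step 3. $\mu^X=\mu^Y$ for all $\mu\in K$.**

By continuity, we may assume that $\mu^X$ is finitely supported. Suppose that $\zeta=\mu^Y-\mu^X$ is nonzero, and let $T=\operatorname{supp}|\zeta|$. Since $\zeta$ has total mass zero, $T$ has at least two points.

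Choose $b\in T$ and a point $a\in T$ farthest from $b$. The function $g=c_a-c_b+c(a,b)$ satisfies
$$g(a)=0,\qquad g\ge c_a\ \text{ on }T.$$
By Step 1 and Lemma 3, $g_\#\zeta=0$. Since $a$ is the only zero of $g$ in $T$, we get $\zeta(\{a\})=0$. We also get $\zeta(V_\varepsilon)=0$ for every $\varepsilon>0$, where
$$V_\varepsilon=\{x\in T:g(x)<\varepsilon\}.$$

For small $\varepsilon$, the set $V_\varepsilon\setminus\{a\}$ misses the finite support of $\mu^X$. The restriction of $\zeta$ to $V_\varepsilon$ is then nonnegative and has mass zero, so $|\zeta|(V_\varepsilon)=0$. But $V_\varepsilon$ is a nonempty relatively open subset of the support of $|\zeta|$. This is a contradiction. ∎

## 6. The case with a flipped pair

**Proposition 8.** *If there is a flipped pair, then alternative 2 of Theorem A holds.*

*Proof.* Since $X$ and $Y$ are closed in $K$, the flipped pairs together with the diagonal form a closed subset of $E\times E$. Choose a flipped pair $(a,b)$ for which $D=c(a,b)$ is maximal.

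**Step 1. $c_a\le D$ and $c_b\le D$ on $K$.**

Let $L$ be the larger of the maxima of $c_a$ and $c_b$. By Lemma 1, after exchanging $a$ and $b$ if necessary, $L=c(a,z)$ for some $z\in E$. The pair $(a,z)$ is tight.

If $L>D$, this pair is not flipped, so it is straight by Proposition 6. Lemma 3 then gives $c(b,z)=L+D>L$, a contradiction.

**Step 2. There is no tip other than $a$ and $b$.**

Suppose $z$ is another tip. By symmetry assume $c(a,z)\ge c(b,z)$, and put
$$\theta=\frac{c(a,z)-c(b,z)}{D}.$$
By Step 1, $0\le\theta<1$. In Lemma 4 take $x_0=a$, $x_1=b$ and $h=\theta c_a$. The function $c_a$ separates $a$ and $b$, and
$$k_0=(1-\theta)c_a,\qquad k_1=c_b+\theta(D-c_a).$$
These functions are positive away from $a$ and $b$ respectively, and they agree at $z$. So $(a,b)$ is straight, a contradiction.

**Step 3. $E=\{a,b\}$.**

Suppose that $z\in E\setminus\{a,b\}$. By Lemma 1, $c_z$ attains its maximum at a point of $E$. That point is a tip, so by Step 2 and symmetry we may assume it is $a$. Then $(z,a)$ is tight.

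If $(z,a)$ were straight, Lemma 3 would give $c(z,b)=c(z,a)+D>D$, contrary to Step 1. So $(z,a)$ is flipped, by Proposition 6.

Put $D'=c(a,z)\le D$ and fix $0<r<D'$. Since both pairs are flipped, the points
$$x_0=[a,b]^Y_{r/D},\qquad x_1=[a,z]^Y_{r/D'}$$
belong to $X$. They satisfy $c(a,x_0)=c(a,x_1)=r$ and
$$c_z(x_0)=\Big(1-\frac rD\Big)D'+\frac rD\,c(z,b)>D'-r=c_z(x_1).\tag{8}$$
Lemma 4 therefore applies with the tip $a$ and $h=0$. It gives
$$m:=[x_0,x_1]^X_{1/2}=[x_0,x_1]^Y_{1/2}.$$

The point $y=[a,z]^X_{1/2}$ belongs to $Y$, so $c_y$ is $Y$-affine. The functions $c_{x_0}$ and $c_{x_1}$ are $X$-affine. Hence
$$c(y,m)=\frac{c(y,x_0)+c(y,x_1)}2=\frac r2+\frac{c_z(x_0)+c_z(x_1)}4.$$
On the other hand, (1) with $S=X$ gives
$$c(y,m)\le\frac{c(a,x_0)+c(z,x_1)}2=\frac r2+\frac{c_z(x_1)}2.$$
Together these contradict (8).

**Step 4. Identification of $\Phi$.**

By Lemma 5, the maps $\xi(t)=[a,b]^Y_t$ and $\eta(t)=[a,b]^X_t$ parametrize $X$ and $Y$ respectively. Computing the transport cost between measures on the two points $a,b$ gives
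$$c(\xi(s),\xi(t))=c(\eta(s),\eta(t))=D|s-t|.$$
So $\xi:I_{p,D}\to X$ and $\eta:I_{p,D}\to Y$ are isometries.

The isometry $\Psi=\eta_\#^{-1}\circ\Phi\circ\xi_\#$ of $\mathcal W_p(I_{p,D})$ satisfies
$$\Psi\delta_t=(1-t)\delta_0+t\delta_1=J\delta_t.$$
Thus $J^{-1}\Psi$ fixes every Dirac mass. For each $\mu$, it therefore preserves the function
$$t\mapsto\int_{[0,1]}|s-t|\,d\mu(s).$$
The right derivative of this function at $t\in[0,1)$ is $2\mu([0,t])-1$, so the function determines $\mu$. Hence $\Psi=J$. ∎

## 7. Proofs of the main results

*Proof of Theorem A.* By Propositions 7 and 8, one of the two alternatives holds. They exclude each other, because $J\delta_{1/2}$ is not a Dirac mass. ∎

*Proof of Corollary B.* In both alternatives of Theorem A, the spaces $X$ and $Y$ are isometric. This proves part 1.

If $X$ is not isometric to any $I_{p,D}$, only the first alternative can occur. This gives both rigidity and Dirac preservation. On $I_{p,D}$, the isometry $J$ violates both. This proves part 2.

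For part 3, take the set of disconnected compact metric spaces. By part 2, its members have both properties for every exponent. The set is dense, because it contains all finite spaces with at least two points.

It is also open. A disconnected compact space $X$ splits into two nonempty sets at some distance $\rho>0$. Any compact space at Gromov–Hausdorff distance less than $\rho/4$ from $X$ then splits into two nonempty sets at distance at least $\rho/2$, and so is disconnected. ∎

Compactness cannot simply be dropped from Theorem A, as Kloeckner's isometries of $\mathcal W_2(\mathbb R^n)$ show. We make no claim about the recovery question for noncompact spaces.
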